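# Soliton solutions and their singularities in the nonlocal Manakov system: complete classification of the symmetry preserving solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the soliton solutions on zero background of the $M$-component nonlocal Manakov system, for any number of solitons, any signs of the nonlinearity and wave numbers of any multiplicity. The bilinear method gives solitons readily when the field and its parity conjugate are treated as independent. We find a necessary and sufficient condition for the two fields to be truly conjugate, and we solve it in two ways. The first formula gives all symmetry preserving solitons, with no constraint on its parameters. The second gives all bright solitons with prescribed wave numbers. We then determine which wave numbers and which nondegenerate bright solitons occur, obtain a sharp bound on the polarizations of two solitons, and prove two blow-up criteria valid for every number of solitons.

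## 1 Introduction

The nonlocal nonlinear Schrödinger (NNLS) equation
$$iq_t+q_{xx}+2\sigma q(x,t)q^*(-x,t)q(x,t)=0,\qquad\sigma=\pm1,\tag{1}$$
was proposed by Ablowitz and Musslimani [1] as an integrable model with a self-induced $\mathcal{PT}$-symmetric potential. Its vector version [2] is
$$iq_{j,t}+q_{j,xx}+2\sum_{l=1}^M\sigma_lq_l(x,t)q_l^*(-x,t)\,q_j=0,\qquad\sigma_l=\pm1.\tag{2}$$
It is focusing, defocusing or mixed according to the signs $\sigma_l$. The focusing case with $M=2$ is the nonlocal Manakov equation. Let $q$ be the column of the $q_j$ and let $\Sigma=\mathrm{diag}(\sigma_l)$. Then Eq. (2) arises from the coupled system
$$iq_t+q_{xx}+2qrq=0,\qquad-ir_t+r_{xx}+2rqr=0\tag{3}$$
through the reduction
$$r(x,t)=q(-x,t)^\dagger\Sigma.\tag{4}$$

Stalin, Senthilvelan and Lakshmanan [3] obtained degenerate one- and two-soliton solutions, and a nondegenerate one-soliton solution, of (3) with $M=2$. Following them, we call a solution of (3) *symmetry preserving* if (4) holds and *symmetry breaking* otherwise. Only the former solve (2) with its nonlocal term read literally, and the solutions of [3] are in general symmetry breaking.

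For Eq. (1) the reduction is well understood [4–6]. It constrains each eigenvalue, or pair of eigenvalues, separately. For $M\ge2$ it couples the polarizations of different solitons. Families of solutions have been found by dressing [7], by KP hierarchy reduction [8] and from Riemann–Hilbert problems [9]. Michor and Sakhnovich [10] generate solutions of any order from matrices subject to an algebraic identity. Gürses and Pekcan [11] recently treated shifted reductions at the one-soliton level. These constructions give sufficient conditions for the reduction. As far as we know, none has been shown to give all solitons. As for singularities, Yang [4] reported that two-solitons of (1) with purely imaginary eigenvalues collapse repeatedly unless the spectra in the two half planes are mirror images.

In this paper we give the complete solution of the reduction problem (Theorems 1 and 3) and derive selection rules from it. We also prove blow-up criteria for all $M$ and all soliton numbers (Theorem 4), which include Yang's observation.

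Several of our tools are known. Matrix formulas for solutions of (3) appear in [12, 13], and the link between solitons and rational Weyl functions for local reductions appears in [14]. Our chains of rank-one perturbations are modelled on Gelfand–Zeitlin coordinates [15]. We also use sign characteristics [16] and an almost additive winding number of Maslov type [17].

Section 2 sets up the solutions of (3). Section 3 solves the reduction, and Section 4 treats bright solitons and their features. Section 5 concludes. The longer proofs are in the appendices.

## 2 Matrix linearization procedure

Put $\Theta(z)=zx+iz^2t$. Take constant matrices $\mathcal L,\mathcal L',\mathcal G$, with $\mathcal G$ invertible and with diagonal blocks of sizes $N$ and $\tilde N$, such that
$$\mathcal E=e^{-\Theta(\mathcal L)}\mathcal G=\mathcal Ge^{-\Theta(\mathcal L')},\qquad\mathcal L_{12}=ab,\qquad\mathcal L'_{21}=DC.\tag{5}$$
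Here $a$ is a column, $b$ is a row, $C$ is $M\times N$ and $D$ is $\tilde N\times M$. Write $\Omega=\mathcal E_{11}$ and assume $\det\Omega\not\equiv0$. Define
$$q=CRa,\quad r=bSD,\qquad R=\Omega^{-1},\quad S=[(\mathcal E^{-1})_{22}]^{-1}=\mathcal E_{22}-\mathcal E_{21}R\mathcal E_{12}.\tag{6}$$

Let $v=-R\mathcal E_{12}D$ and $w=-b\mathcal E_{21}R$. The blocks of $\mathcal E_x=-\mathcal L\mathcal E=-\mathcal E\mathcal L'$ give
$$R_x=(\mathcal L'_{11}-vC)R=R(\mathcal L_{11}-aw),\qquad v_x=Ra\,r,\qquad w_x=rCR.\tag{7}$$
Since $i\Omega_t=\Omega_{xx}$ and $R\Omega_x=vC-\mathcal L'_{11}$, we have
$$iR_t+R_{xx}=-2(R\Omega_x)_xR=-2Ra\,r\,CR.$$
This yields the first equation of (3). The second follows by applying the same computation to $\mathcal E(-x,-t)^{-1}$ with the two blocks interchanged. Taking the trace of $(R\Omega_x)_x$ also gives
$$rq=(\ln\det\Omega)_{xx}.\tag{8}$$

By a *soliton solution* we mean any pair (6), with singularities allowed. This class contains the Hirota solutions of every order. To see this, suppose that
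$$AX+XB=ab,\qquad BY+YA=DC,\tag{9}$$
and put $E=e^{\Theta(A)}$, $F=e^{-\Theta(-B)}$. Then
$$\mathcal E=\begin{pmatrix}I&-X\\0&I\end{pmatrix}\begin{pmatrix}E^{-1}&0\\0&F\end{pmatrix}\begin{pmatrix}I&0\\-Y&I\end{pmatrix}$$
satisfies (5) with $\mathcal L_{11}=\mathcal L'_{11}=A$, and
$$q=C(E^{-1}+XFY)^{-1}a,\qquad r=b(F^{-1}+YEX)^{-1}D.\tag{10}$$

This is the standard reflectionless solution [12, 13], multiple poles included. Its Hirota seeds are $CEa$ and $bFD$, and its denominator is $\tau=\det(I+EXFY)$. We call the eigenvalues $\lambda_j$ of $A$ and $\mu_j$ of $B$ the *wave numbers*. Real wave numbers correspond to purely imaginary Lax eigenvalues. The solutions of [3] are the cases $M=2$, $N=\tilde N\le2$ with diagonal $A$ and $B$, where $\lambda_j=i\bar k_j$ and $\mu_j=ik_j$.

We shall use the following facts from linear systems theory [18]. Every strictly proper rational matrix function can be written as $C(z-K)^{-1}a$. The triple $(K,a,C)$ is *minimal* if the columns of the $K^ja$ and the rows of the $CK^j$ each span the whole space. This holds exactly when the size of $K$ is the least possible, and that size is the degree of the function. A minimal triple is unique up to a change of basis.

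## 3 $N$-soliton solution

### 3.1 Symmetry preserving and symmetry breaking solutions

For complex $x$, Eq. (4) reads $r(x,t)=q(-\bar x,t)^\dagger\Sigma$. It is therefore invariant under the *translations* $(x,t)\to(x+ix_0,t+t_0)$ with $x_0,t_0$ real. The entire function $\det\Omega$ cannot vanish at all points $(ix_0,t_0)$. After a translation we may thus assume that $R_0=R(0,0)$ and $S_0=S(0,0)$ exist.

Factor $\mathcal G=\mathcal G_-\mathcal G_+$, where $\mathcal G_-$ is lower block triangular with unit diagonal and $\mathcal G_+$ is upper block triangular with diagonal blocks $R_0^{-1},S_0$. Replace $\mathcal E,C,D$ by $\mathcal G_-^{-1}\mathcal E\mathcal G_+^{-1},CR_0,S_0D$. This preserves (5) and replaces $R,S$ by $R_0^{-1}R,SS_0^{-1}$, so $q$ and $r$ are unchanged. We arrive at the *normalized* form
$$\mathcal E=e^{-\Theta(\mathcal L)},\qquad\mathcal L=\begin{pmatrix}K&ab\\DC&\tilde K\end{pmatrix}.\tag{11}$$
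We attach to it the rational functions
$$\varphi(z)=C(z-K)^{-1}a,\qquad\psi(z)=b(z-\tilde K)^{-1}D,\tag{12}$$
and we write $f^\#(z)=f(\bar z)^\dagger$.

**Theorem 1.** *A normalized soliton solution determines the pair $(\varphi,\psi)$ and is determined by it. It is symmetry preserving if and only if $\psi=\varphi^\#\Sigma$. Hence, up to translation, the soliton solutions of Eq. (2) are exactly*
$$q=C\Big[\big(e^{-\mathcal Lx-i\mathcal L^2t}\big)_{11}\Big]^{-1}a,\qquad\mathcal L=\begin{pmatrix}K&aa^\dagger\\C^\dagger\Sigma C&K^\dagger\end{pmatrix},\tag{13}$$
*with arbitrary $K$, $a$ and $C$. Two triples give the same solution (13) if and only if they give the same $\varphi$.*

*Proof.* The block $(\mathcal L^n)_{11}$ equals $K^n$ plus a sum of products of powers of $K$ with at least one factor $ab\tilde K^jDC$. Such a factor uses $j+2$ of the $n$ factors $\mathcal L$. Invert the series for $\Omega$, which begins with $I$. Each Taylor coefficient of $q$ at the origin is then a universal polynomial in the moments $CK^ja$ and $b\tilde K^jD$, and the same holds for $r$. So $(\varphi,\psi)$ determines $(q,r)$. Moreover
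$$\partial_x^nq(0,0)=CK^na+\cdots,\qquad\partial_x^nr(0,0)=(-1)^nb\tilde K^nD+\cdots,$$
where the dots involve only moments with $j\le n-2$. By induction on $n$, $(q,r)$ determines all the moments, and hence $(\varphi,\psi)$.

Let $\hat{\mathcal L}$ be $\mathcal L^\dagger$ with its two blocks interchanged:
$$\hat{\mathcal L}=\begin{pmatrix}\tilde K^\dagger&b^\dagger a^\dagger\\(C^\dagger\Sigma)(\Sigma D^\dagger)&K^\dagger\end{pmatrix}.$$
Since $\mathcal E(-x,t)^\dagger=e^{\Theta(\mathcal L^\dagger)}$, the matrices (6) built from $\hat{\mathcal L}$ are $\hat R=S(-x,t)^\dagger$ and $\hat S=R(-x,t)^\dagger$. The reflected pair $\big(\Sigma r(-x,t)^\dagger,\,q(-x,t)^\dagger\Sigma\big)$ is therefore the normalized solution with functions $(\Sigma\psi^\#,\varphi^\#\Sigma)$. Equation (4) says that this pair equals $(q,r)$. By the first part, this means $\psi=\varphi^\#\Sigma$. That function is realized by $\tilde K=K^\dagger$, $b=a^\dagger$, $D=C^\dagger\Sigma$, which gives (13). ∎

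A function $\varphi$ of degree $N$ has a monic denominator of degree $N$ and $M$ numerators of degree less than $N$. The general $N$-soliton solution thus has exactly $2(M+1)N$ independent real parameters. For the nonlocal Manakov equation this number is $6N$.

### 3.2 Sub-cases of the general solution

For $N=1$ take $K=k_R+ik_I$, $a=1$ and $C=c\in\mathbb C^M$. Then (13) becomes
$$q=\frac{c\,e^{k_Rx+i(k_R^2+\rho^2)t}}{\cosh\rho\xi-ik_I\rho^{-1}\sinh\rho\xi},\qquad\xi=x+2ik_Rt,\quad\rho^2=c^\dagger\Sigma c-k_I^2.\tag{14}$$
For $\rho>|k_R|$ this is the breathing soliton of [1, 2], with $\lambda=\rho+k_R$ and $\mu=\rho-k_R$. For $\rho^2<0$ the denominator is periodic in $x$, as in the examples of [10]. For $\rho=0$ the denominator is $1-ik_I\xi$.

## 4 Bright $N$-soliton solution

We call a nonzero symmetry preserving soliton solution *bright* if, for each $t$, $q$ and all its $x$-derivatives decay exponentially as $x\to\pm\infty$. Formula (13) displays neither the decay nor the wave numbers. We now derive a formula that displays both.

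### 4.1 Solution with prescribed wave numbers

An invertible Hermitian matrix $H$ defines a form $[f,h]=h^\dagger Hf$, which may be indefinite. We write $T^\star=H^{-1}T^\dagger H$ for operators, and $a^\star=a^\dagger H$, $D^\star=D^\dagger H$.

**Proposition 2.** *The bright solitons are exactly the solutions (9)–(10) in which $A$ and $B$ are $N\times N$ with spectra in $\mathrm{Re}\,z>0$ and, for some $H$,*
$$Y=I,\quad A^\star=A,\quad X^\star X=I,\quad C=\Sigma D^\star,\quad b=a^\star X.\tag{15}$$
*The triples $(A,a,C)$ and $(B,D,b)$ are then minimal. Any representation (10) of the same solution by minimal triples with spectra in $\mathrm{Re}\,z>0$ differs from this one only by changes of basis.*

The proof is in Appendix A. Under (15), Eqs. (9) become the nonlinear constraint
$$-B=A-D\Sigma D^\star=X^{-1}(A-aa^\star)X.\tag{16}$$
We solve it by subtracting the $M$ rank-one terms of $D\Sigma D^\star$ one at a time and recording the characteristic polynomials.

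Put $\sigma_0=-1$ and read the indices of $\sigma_m$ and $p_m$ modulo $M+1$. A *chain* consists of real monic polynomials $p_0,\dots,p_M$ of degree $N$ and complex polynomials $\gamma_0,\dots,\gamma_M$ of degree less than $N$, with three properties:

- The zeros of $p_0$ lie in $\mathrm{Re}\,z>0$, and those of $p_M$ lie in $\mathrm{Re}\,z<0$.
- The polynomials $p_m$ and $p_{m+1}$ are coprime for each $m$.
- For each $m$,
$$\gamma_m\gamma_m^\#\,p_{m-1}\equiv-\sigma_m\sigma_{m+1}\,p_{m+1}\pmod{p_m}.\tag{17}$$

Equation (17) can be solved explicitly, one zero of $p_m$ at a time. Let $\varrho=-\sigma_m\sigma_{m+1}p_{m+1}/p_{m-1}$, and consider Taylor expansions up to the multiplicity of the zero. At a nonreal zero $\nu$, the expansion of $\gamma_m$ is arbitrary with $\gamma_m(\nu)\ne0$, and its expansion at $\bar\nu$ is that of $\varrho/\gamma_m^\#$. At a real zero $\nu$ we need
$$\sigma_m\sigma_{m+1}\,p_{m-1}(\nu)\,p_{m+1}(\nu)<0,\tag{18}$$
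and the expansion is that of $\sqrt\varrho\,e^{i\vartheta(z)}$ with $\vartheta$ any real polynomial. Interpolation then gives $\gamma_m$. So the $p_m$ are subject only to open conditions, and each $\gamma_m$ carries $N$ free real parameters.

Let $\mathcal P$ be the space of polynomials of degree less than $N$. Let $\ell(f)$ be the coefficient of $z^{N-1}$ in $f$. Let $L_mf=zf-\ell(f)p_m$ be the companion operator of $p_m$, and put $G_m=\gamma_m(L_m)$.

**Theorem 3.** *Every chain gives a bright soliton of Eq. (2), namely*
$$q_j=\ell\Big(G_{j-1}\cdots G_0\big[e^{-\Theta(L_0)}+e^{-\Theta(L_M)}G_M\cdots G_0\big]^{-1}(p_M-p_0)\Big),\quad j=1,\dots,M.\tag{19}$$
*Its wave numbers are given by $p_0=\prod(z-\lambda_k)$ and $p_M=\prod(z+\mu_k)$. Different chains give different solitons. Every bright soliton equals $Uq$, with $q$ of the form (19) and $U$ a constant matrix satisfying $U^\dagger\Sigma U=\Sigma$.*

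The proof is in Appendix B. Once admissible wave numbers are fixed, $2MN$ real parameters remain. For the nonlocal Manakov equation, (18) holds for $p_1=(1-s)p_0+sp_2$ with $0<s<1$, and for all nearby real monic $p_1$.

From now on we list the *real* wave numbers in decreasing order and with multiplicity: $\lambda_1\ge\lambda_2\ge\cdots$ and $\mu_1\ge\mu_2\ge\cdots$. Appendix B also proves the following *sign rule*. On the root subspace of $A$ for a real eigenvalue $\nu$, the signature of $H$ (positive minus negative squares) is
$$\sum_{k:\ \lambda_k=\nu}(-1)^{k-1}.\tag{20}$$
The same holds for $aa^\star-A$, and hence for $B$, with $\mu_k$ in place of $\lambda_k$.

### 4.2 Some features of the bright solitons

**Admissible wave numbers.** *Take two lists of $N$ numbers in $\mathrm{Re}\,z>0$. If some $\sigma_j=+1$, they are the wave numbers of a bright soliton if and only if each list is closed under complex conjugation. If all $\sigma_j=-1$, the only further condition is that no wave number be real.*

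Closure under conjugation is necessary because $p_0$ and $p_M$ are real. For existence, use a single component. With $M=1$, condition (18) always holds if $\sigma_1=+1$, and it is empty if there are no real zeros.

For the last assertion, count the indices $m\in\{0,\dots,M\}$ with $\sigma_mp_{m-1}(z)p_m(z)>0$, for real $z$ away from the zeros. By (18), the indices $m$ and $m+1$ together contribute exactly one on either side of a real zero of $p_m$. The count is therefore constant, and it is positive if a real zero exists. At $z=+\infty$ it equals the number of positive $\sigma_j$. For $M=1$ this exclusion of real wave numbers is known [6].

**Nondegenerate solitons.** Let component $j$ have its own seeds $\alpha^{(j)}e^{\Theta(\lambda^{(j)})}$ and $\beta^{(j)}e^{-\Theta(-\mu^{(j)})}$. Assume that the $\lambda^{(j)}$ are distinct, the $\mu^{(j)}$ are distinct, and all have positive real part. *Nonzero amplitudes satisfying (4) exist if and only if all wave numbers are real and*
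$$\sigma_j=(-1)^{\#\{k:\,\lambda^{(k)}>\lambda^{(j)}\}}=(-1)^{\#\{k:\,\mu^{(k)}>\mu^{(j)}\}},\qquad j=1,\dots,M.\tag{21}$$

Here $A,B,C,D,Y$ are diagonal and the triples are minimal. We rescale so that $Y=I$. Both $q$ and $r$ decay at $-\infty$, so (4) makes the solution bright, and Proposition 2 gives (15). The relation $C=\Sigma D^\dagger H$ forces $H$ to be diagonal. Hence $A$ and $B$ are real, and $\lambda^{(j)}+\mu^{(j)}=\sigma_j|D_{jj}|^2H_{jj}$. The sign rule now gives (21).

Conversely, assume (21). Take $H=\Sigma$, $D=(A+B)^{1/2}$ and $\sigma_j|a_j|^2=p_M(\lambda^{(j)})/p_0'(\lambda^{(j)})$. Then $A-aa^\star$ and $-B$ have the same simple eigenvalues, and their eigenvectors have the same signs. So an $H$-unitary $X$ satisfying (16) exists.

For $M=2$, Eq. (21) requires $\sigma_1\sigma_2=-1$. Thus the nondegenerate soliton of [3], with distinct wave numbers and seeds decaying at the same end, is always symmetry breaking in the focusing system.

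**Polarizations of two solitons.** Let $\Sigma=I$ and $N=2$, with real $\lambda_1>\lambda_2$ and seed $\alpha_1e^{\Theta(\lambda_1)}+\alpha_2e^{\Theta(\lambda_2)}$. Define $\cos\theta=|\alpha_1^\dagger\alpha_2|/(|\alpha_1||\alpha_2|)$ and $P_k=(\lambda_k+\mu_1)(\lambda_k+\mu_2)$. *Every such bright soliton satisfies*
$$\sin\theta\le\frac{\lambda_1-\lambda_2}{\sqrt{P_1}+\sqrt{P_2}}<\frac{\lambda_1-\lambda_2}{\lambda_1+\lambda_2}.\tag{22}$$
*The first bound is attained when $M\ge2$ and $\mu_1\ne\mu_2$.* The local Manakov equation has no such restriction.

To prove this, take $A$ diagonal, $a=(1,1)^T$ and $C=(\alpha_1,\alpha_2)$. Put $\Delta=\lambda_1-\lambda_2$ and $\Gamma=C^\dagger C$. The identity $p_M/p_0=1+a^\star(z-A)^{-1}a$ gives $H=\mathrm{diag}(P_1,-P_2)/\Delta$. By (16), $p_M(z)=\det(z-A+H^{-1}\Gamma)$. Evaluating at $z=\lambda_1,\lambda_2$ shows that this is equivalent to
$$\Delta^2\Gamma_{kk}=P_k(P_k+\kappa),\qquad\kappa=\frac{\Delta^2\det\Gamma}{P_1P_2}\ge0.$$
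Hence
$$\sin^2\theta=\frac{\kappa\Delta^2}{(P_1+\kappa)(P_2+\kappa)}.$$
This is largest at $\kappa=\sqrt{P_1P_2}$, and $P_k>\lambda_k^2$, which gives (22).

For sharpness, start from $C=ea^\star$ with $e$ a unit vector, where $\kappa=0$. Deform $C$ continuously so that $\kappa$ increases and the relations for $\Gamma_{kk}$ hold. The operator $A-H^{-1}\Gamma$ keeps its simple spectrum, so its eigenvectors keep their signs. It therefore stays $H$-unitarily equivalent to $A-aa^\star$, and every $\kappa\ge0$ occurs.

### 4.3 Singularities

With sums over the real wave numbers, define
$$\omega=\sum_k(-1)^{k-1}\lambda_k^2-\sum_k(-1)^{k-1}\mu_k^2,\qquad\omega'=\sum_k\lambda_k^2-\sum_k\mu_k^2.\tag{23}$$

**Theorem 4.** *There is a constant $c_N$, depending only on $N$, such that every bright $N$-soliton has the following properties.*

1. *If $\omega\ne0$, every time interval of length $c_N/|\omega|$ contains a time at which $q$ has a pole at $x=0$.*
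2. *If all wave numbers are real and $\omega'\ne0$, every time interval of length $c_N/|\omega'|$ contains a time at which $q$ has a pole at a real $x$.*

The proof is in Appendix C. No choice of phases or polarizations can therefore prevent the collapse. A bright soliton with real wave numbers can be regular for all $t\ge0$ only if
$$\sum_{k\text{ odd}}\lambda_k^2=\sum_{k\text{ odd}}\mu_k^2,\qquad\sum_{k\text{ even}}\lambda_k^2=\sum_{k\text{ even}}\mu_k^2.\tag{24}$$
For $N\le2$ this forces $\lambda_k=\mu_k$. This proves the observation of [4] and extends it to all $M$ and all signs.

For $N=3$ the two spectra need not coincide. Take $\Sigma=\mathrm{diag}(1,-1,1)$ and the nondegenerate soliton constructed in Section 4.2, with
$$A=\mathrm{diag}\big(\sqrt{s^4+3},\,s,\,1\big),\qquad B=\mathrm{diag}(2,\,s,\,s^2),\qquad s>2.$$
Condition (21) holds. We have $X_{jk}=a_jb_k/(\lambda^{(j)}+\mu^{(k)})$ and
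$$|a_j|^2=\frac{\prod_k(\lambda^{(j)}+\mu^{(k)})}{\prod_{k\ne j}|\lambda^{(j)}-\lambda^{(k)}|},$$
and $|b_j|^2$ is the same expression with $\lambda$ and $\mu$ interchanged. As $s\to\infty$, $(|a_j|^2)\sim(2s^2,2s,3)$ and $(|b_j|^2)\sim(3,2s,2s^2)$. The phases of the columns of $X$ are free. We may therefore arrange that $X_{13},X_{22}\to1$ and $X_{31}\to-1$, while the other entries tend to zero.

Write $FE=\mathrm{diag}(u_1,u_2,u_3)$. Then $u_2>0$ and $u_1u_3>0$, and $|u_j|\le1$ for $x\le0$. Uniformly for $x\le0$ and all $t$,
$$\tau=(1+u_2)(1+u_1u_3)+o(1).$$
For large $s$ we thus have $|\tau|\ge1/2$ on $x\le0$, so $q$ and $r$ are bounded there. By (4), $q$ is bounded on the whole $(x,t)$ plane, although $A$ and $B$ have different spectra.

## 5 Conclusion

We have identified exactly which soliton solutions of the coupled system (3) solve the nonlocal system (2). All of them are given by the unconstrained formula (13), and the bright ones by the closed formula (19). The reduction restricts the wave numbers and polarizations in ways that we have made explicit, and two combinations of the wave numbers force recurrent blow-up. Conditions (24) are necessary for regularity. A full description of the globally regular solitons remains open.

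## Appendix

### A. Proof of Proposition 2

**Sufficiency.** Under (15), $B$ is selfadjoint by (16). Hence $E(-x,t)^\star=E^{-1}$ and $F(-x,t)^\star=F^{-1}$, and
$$q(-x,t)^\dagger\Sigma=a^\star(E+F^{-1}X^{-1})^{-1}D=b(EX+F^{-1})^{-1}D=r.$$
Since $X$ is invertible, $(E^{-1}+XF)^{-1}$ and its derivatives decay exponentially at both ends.

**Necessity.** Translate a bright soliton to the form (13), with a minimal triple. At $t=0$, $q$ and $r$ decay exponentially, with all derivatives, at both ends of a horizontal line in the $x$ plane. Call such functions *small*.

*Step 1: $R$ is small.* Put $Q_{jk}=CK^jRK^ka$, $v_j=CK^jv$ and $w_k=wK^ka$. By (7),
$$\begin{aligned}Q_{j+1,0}&=\partial_xQ_{j0}+v_jq,&\partial_xv_j&=Q_{j0}\,r,\\Q_{j,k+1}&=\partial_xQ_{jk}+Q_{j0}w_k,&\partial_xw_k&=r\,Q_{0k}.\end{aligned}\tag{A1}$$
A function with small derivative is bounded near the ends, and $Q_{00}=q$ is small. Induction on $j$ and then on $k$ shows that every $Q_{jk}$ is small. By minimality, $R$ is small.

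*Step 2: the spectral subspaces of $\mathcal L$.* Suppose that $\binom y0$ lies in the spectral subspace for $\mathrm{Re}\,z\ge0$. Then $\Omega y$ grows at most polynomially as $\mathrm{Re}\,x\to+\infty$, so $y=R\Omega y$ vanishes. The same holds for $\mathrm{Re}\,z\le0$ at the other end. Both subspaces therefore have dimension at most $N$. So $\mathcal L$ has no imaginary eigenvalue, and its spectral subspaces $\mathcal S_\pm$ for the two open half planes have dimension $N$.

With $J=\begin{pmatrix}0&I\\I&0\end{pmatrix}$, the matrix $J\mathcal L$ is Hermitian. If $f=\binom0y\in\mathcal S_\pm$, then
$$y^\dagger\Omega=(e^{-\mathcal L\bar x}f)^\dagger J\tbinom I0\to0\quad\text{as }\mathrm{Re}\,x\to\pm\infty,$$
so again $y=0$. Thus $\mathcal S_\pm$ are graphs of invertible matrices. They are also $J$-orthogonal. Hence they are the ranges of $\binom IZ$ and $\binom I{-Z^\dagger}$ for some invertible $Z$. The matrix $H=Z+Z^\dagger$ is invertible because $\mathcal S_+\cap\mathcal S_-=0$.

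*Step 3: the form (15).* In these coordinates $\mathcal L$ acts on $\mathcal S_+$ as $A=K+aa^\dagger Z$, and on $\mathcal S_-$ as $A'=K-aa^\dagger Z^\dagger=A-aa^\star$. The form $J$ restricts to $\pm H$, so $A$ and $A'$ are $H$-selfadjoint. Put $T=H^{-1}Z^\dagger$. Then $T^\star=H^{-1}Z=I-T$ and
$$\binom I0=\binom IZT+\binom I{-Z^\dagger}T^\star.$$
Applying $\mathcal E$ and $\mathcal L$ to this identity gives
$$\Omega=e^{-\Theta(A)}T+e^{-\Theta(A')}T^\star,\qquad C^\dagger\Sigma C=H(T^\star AT-TA'T^\star).$$

The matrix $X=T^\star T^{-1}$ is $H$-unitary, since $T$ and $T^\star$ commute. Put $B=-X^{-1}A'X$ and define $D$ by $\Sigma D^\star=CT^{-1}$. The first identity gives $q=\Sigma D^\star(E^{-1}+XF)^{-1}a$, and the second gives $D\Sigma D^\star=A+B$. These are (10), (15) and (16).

Undoing the translation replaces $X$ and $a$ by $E_0XF_0$ and $E_0a$, where $E_0,F_0$ are the values of $E,F$ at $(-ix_0,-t_0)$. These values are $H$-unitary, so (15) and (16) persist.

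**Uniqueness.** The spectra of $A$ and $-B$ are disjoint. By (9), $C$ and $a$ therefore annihilate no right or left eigenvector of $A$, respectively. Likewise $b$ and $D$ annihilate none of $B$. This is equivalent to minimality.

In any representation (10) with spectra in $\mathrm{Re}\,z>0$, Eqs. (A1) hold with $K=A$, and $v,w\to0$ as $x\to-\infty$. So $(q,r)$ determines every $Q_{jk}$. It therefore determines
$$\lim_{x\to-\infty}Ce^{Ay}R(x,0)e^{-Ax}a=Ce^{Ay}a.$$
By symmetry it also determines $be^{By}D$. These two functions determine the minimal triples up to changes of basis. ∎

### B. Proof of Theorem 3 and of the sign rule

**One link of the chain.** For coprime real $p_{m-1}$ and $p_m$, let $\mathcal H_m$ be $\mathcal P$ with the form
$$[f,h]_m=\sigma_m\sum_{p_{m-1}=0}\mathrm{Res}\frac{fh^\#}{p_{m-1}p_m}=-\sigma_m\sum_{p_m=0}\mathrm{Res}\frac{fh^\#}{p_{m-1}p_m}.\tag{B1}$$
The two sums agree because there is no residue at infinity. The form is Hermitian and nondegenerate. The two expressions show that $L_{m-1}$ and $L_m$ are selfadjoint. For $\delta_m=p_m-p_{m-1}$ we find $[f,\delta_m]_m=\sigma_m\ell(f)$. Hence
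$$\delta_m^\star=\sigma_m\ell,\qquad L_m=L_{m-1}-\sigma_m\delta_m\delta_m^\star.\tag{B2}$$
The operators commuting with $L_m$ are the $\gamma(L_m)$ with $\deg\gamma<N$. Comparing residues at the zeros of $p_m$ shows that $\gamma_m(L_m)$ is an isometry from $\mathcal H_m$ to $\mathcal H_{m+1}$ exactly when (17) holds.

A vector $d$ is cyclic for a selfadjoint operator $T$ if and only if it is orthogonal to no eigenvector of $T$. This is because the orthogonal complement of the vectors $T^jd$ is $T$-invariant.

**Lemma.** *Let $T$ be selfadjoint for a nondegenerate Hermitian form on $\mathbb C^N$. Let $T$ and $\hat T=T-\sigma_mdd^\star$ have characteristic polynomials $p_{m-1}$ and $p_m$. Then $d$ is cyclic for $T$, or equivalently for $\hat T$, if and only if these polynomials are coprime. In that case a unique isometry onto $\mathcal H_m$ carries $(T,\hat T,d)$ to $(L_{m-1},L_m,\delta_m)$.*

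*Proof.* The two operators generate the same subspace from $d$, and
$$p_m/p_{m-1}=1+\sigma_md^\star(z-T)^{-1}d.$$
The triple $(T,d,d^\star)$ is minimal exactly when $d$ is cyclic. This proves the first claim. By (B2), the same identity holds in $\mathcal H_m$. So all the products $[T^jd,T^kd]$ agree with their counterparts there, and $T^jd\mapsto L_{m-1}^j\delta_m$ is the required isometry. ∎

**From a chain to a soliton.** Work in $\mathcal H_0=\mathcal H_{M+1}$. Let $W_0=I$ and $W_m=G_{m-1}\cdots G_0$, which is an isometry from $\mathcal H_0$ to $\mathcal H_m$. Put
$$A_m=W_m^{-1}L_mW_m,\quad d_m=W_m^{-1}\delta_m,\quad a=p_M-p_0,\quad X=W_{M+1}.$$
Since $G_m$ commutes with $L_m$, Eq. (B2) gives
$$A_m=A_{m-1}-\sigma_md_md_m^\star\quad(1\le m\le M),\qquad XA_MX^{-1}=L_M=L_0-aa^\star.$$
This is (16) with $A=L_0$, $B=-A_M$ and $D=(d_1,\dots,d_M)$. Row $m$ of $C$ is $\sigma_md_m^\star=\ell W_m$, and $XF=e^{-\Theta(L_M)}X$. So (10) becomes (19), and this solution is bright by Proposition 2.

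**Injectivity.** Suppose that two chains give the same soliton. By Proposition 2, and since $Y=I$ for both, their data differ by a single change of basis. The operators $A_m$ are built from $A$, $D$ and $C$, so the $p_m$ agree. The change of basis then commutes with $L_0$ and fixes the cyclic vector $a$, so it is the identity. Thus $X$ is the same for both chains, and so are the $W_m$, by the lemma. Hence the $\gamma_m$ agree.

**From a soliton to a chain.** Take data satisfying (15) and (16). We construct a matrix $U=(e_1,\dots,e_M)$ with $U^\dagger\Sigma U=\Sigma$ such that each $d_m=De_m$ is cyclic for
$$A_m=A-\sum_{n\le m}\sigma_nd_nd_n^\star=-B+\sum_{n>m}\sigma_nd_nd_n^\star.$$
By the lemma, $a$ is cyclic for $A$ and for $A-aa^\star$. So $A$ and $A_M=-B$ have only finitely many eigenlines.

Choose $e_M,e_{M-1},\dots$ in turn. Let $\mathcal V_m$ be the $\Sigma$-orthogonal complement of $e_{m+1},\dots,e_M$. We maintain two properties:

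- (a) $A_m$ has finitely many eigenlines.
- (b) No eigenvector of $A$ is orthogonal to $D\mathcal V_m$.

Both hold for $m=M$, the second by minimality. On vectors orthogonal to $D\mathcal V_m$ the operators $A_m$ and $A$ agree. So (b) also holds for the eigenvectors of $A_m$.

Choose $e_m\in\mathcal V_m$ in the nonempty open cone $\sigma_me^\dagger\Sigma e>0$, avoiding finitely many proper subspaces, and normalize it. For each eigenline of $A_m$ we avoid one hyperplane, so that $De_m$ is not orthogonal to that eigenline. If $m\ge2$, for each eigenline of $A$ we avoid one line, so that (b) holds for $\mathcal V_{m-1}$. Then $d_m$ is cyclic for $A_m$ and hence for $A_{m-1}$. This gives (a) at the next step.

Replacing $D$ by $DU$ replaces $q$ by $U^{-1}q$. Put $p_m=\det(z-A_m)$. Apply the lemma to $(A-aa^\star,A,-a)$ to identify the space with $\mathcal H_0$. Apply it to $(A_{m-1},A_m,d_m)$ to obtain isometries $W_m$ onto $\mathcal H_m$. Put $W_0=I$ and $W_{M+1}=X$. Each $G_m=W_{m+1}W_m^{-1}$ is an isometry from $\mathcal H_m$ to $\mathcal H_{m+1}$ that commutes with $L_m$. So $G_m=\gamma_m(L_m)$, and (17) holds. This chain gives $U^{-1}q$. ∎

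**The sign rule.** By the lemma we may take $A=L_0$ and $A-aa^\star=L_M$ in $\mathcal H_0$. Let $\nu$ be a real zero of $p_0$ of multiplicity $n$. In terms of Taylor coefficients at $\nu$, the form (B1) on the root subspace is anti-triangular. Its antidiagonal entries equal
$$\lim_{z\to\nu}\frac{(z-\nu)^n}{p_0p_M}.$$
The signature is zero for even $n$. For odd $n$ it is the sign of this limit, which is $(-1)^{\#\{k:\lambda_k>\nu\}}$. This is (20).

At a real zero $-\mu$ of $p_M$, the second expression in (B1) gives the entries $-\lim(z+\mu)^n/(p_0p_M)$. Since $p_0p_M>0$ near $-\infty$, their sign for odd $n$ is $(-1)^{\#\{k:\mu_k>\mu\}}$. ∎

### C. Proof of Theorem 4

For each $t$, $\tau$ is entire in $x$ and tends to $1$ as $x\to-\infty$. By (8), a real zero $x_1$ of $\tau$ is a double pole of $rq$. By (4), $q$ then has a pole at $x_1$ or at $-x_1$. So it suffices to find zeros of $\tau$. We fix a time interval of length $t_*$, and write $O(1)$ for quantities bounded in terms of $N$ alone.

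**Part 1.** We have $\tau(0,t)=\det(I+V)$, where $V=e^{iA^2t}Xe^{-iB^2t}$ is $H$-unitary. Choose a basis in which $H=\mathrm{diag}(I,-I)$, and split matrices into the corresponding blocks. Every $H$-unitary $V$ satisfies
$$V_{11}V_{11}^\dagger=I+V_{12}V_{12}^\dagger,\qquad V_{11}^\dagger V_{11}=I+V_{21}^\dagger V_{21}.$$
So $V_{11}$ is invertible, and $V_{11}^{-1}V_{12}$ and $V_{21}V_{11}^{-1}$ have norm less than one. The same holds with the indices interchanged. For a path of such matrices, let $\Phi[V]$ be the increment of $\arg(\det V_{11}/\det V_{22})$.

*Almost additivity.* For two paths,
$$(VW)_{11}=V_{11}\big(I+V_{11}^{-1}V_{12}W_{21}W_{11}^{-1}\big)W_{11}.$$
The middle factor has its spectrum in the right half plane, and the same is true for the other diagonal block. Hence $|\Phi[VW]-\Phi[V]-\Phi[W]|\le\pi N$. In particular, constant factors and changes of $H$-orthonormal basis alter $\Phi$ by $O(1)$.

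*The winding of $V$.* Use a basis adapted to the root subspaces of $A$. For a real eigenvalue $\nu$, $e^{iA^2t}$ is $e^{i\nu^2t}$ times a matrix polynomial in $t$ of degree less than $N$. The argument of a polynomial without real zeros varies by at most $\pi$ times its degree. So this subspace contributes $\nu^2t_*$ times its signature, up to $O(1)$.

On the sum of the nonreal root subspaces we may write $H=\begin{pmatrix}0&I\\I&0\end{pmatrix}$ and $e^{iA^2t}=\mathrm{diag}\big(\Lambda,(\Lambda^\dagger)^{-1}\big)$. After $H$ is diagonalized, both diagonal blocks equal $\tfrac12\big(\Lambda+(\Lambda^\dagger)^{-1}\big)$, so the contribution is zero. Treating $B$ in the same way and using the sign rule, we obtain
$$\Phi[V]=\omega t_*+O(1).$$

*A bound in the absence of zeros.* Because $V$ is $H$-unitary, the matrix
$$\mathcal U=\begin{pmatrix}V_{11}&V_{12}\\0&I\end{pmatrix}\begin{pmatrix}I&0\\V_{21}&V_{22}\end{pmatrix}^{-1}$$
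is unitary in the ordinary sense. It satisfies
$$\det\mathcal U=\frac{\det V_{11}}{\det V_{22}},\qquad\det(I+\mathcal U)=\frac{\det(I+V)}{\det V_{22}}.$$
If $\tau(0,t)\ne0$ throughout the interval, no eigenvalue of $\mathcal U$ reaches $-1$. Then $|\Phi[V]|\le2\pi N$, and so $|\omega|t_*=O(1)$.

**Part 2.** Suppose that $\tau$ has no real zero during the interval. Let $\chi(t)$ be the increment of $\arg\tau$ along the real $x$ axis. Uniformly on the interval, $\tau\to1$ as $x\to-\infty$ and $\tau/\det(EXF)\to1$ as $x\to+\infty$. Since $\arg\det(EXF)=\omega't+\text{const}$, continuity gives $\chi(t)=\omega't+\text{const}$.

On the other hand, the wave numbers are real. Hence $\mathrm{Re}\,\tau=\sum_kf_k(x)e^{\eta_kx}$, with real $\eta_k$ and real polynomials $f_k$ that are not all zero. By Rolle's theorem, this function has fewer than $\sum_k(1+\deg f_k)=O(1)$ real zeros. On an interval free of these zeros, $\arg\tau$ changes by at most $\pi$. Thus $\chi(t)=O(1)$ for each $t$, and so $|\omega'|t_*=O(1)$. ∎
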